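\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Extension theorems and an Oka principle]{Extension theorems and an Oka principle\\ over Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $k$-regulous function on a smooth affine variety over a Henselian valued field $K$, of any rank and characteristic, extends to the ambient space. This solves a problem of Nowak, settled earlier over $\mathbb{R}$ by Banecki. Unless $K$ is real closed, the extension can be chosen regular at every point where the given function is, and everywhere off the variety. On singular curves the extension theorem fails. Next we show that all regulous vector bundles are trivial when $K$ has enough finite extensions of coprime degrees, a condition which is also necessary for non-real fields. Finally, over any field with a discrete valuation, the rational points of a smooth retract rational variety are a regular retract of an affine space. Over Henselian discretely valued fields this yields an Oka principle: regular maps into a smooth variety $Y$ always extend if and only if $Y$ is retract rational, and likewise for $k$-regulous maps from smooth subvarieties. The proofs use neither resolution of singularities nor quantifier elimination for valued fields.
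\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with rational functions on the $K$-rational points of varieties over a Henselian, non-trivially valued field $K$. The rank and the characteristic are arbitrary. Thus $K$ may be a $p$-adic field, a Laurent series field $\Bbbk((t))$ over any field $\Bbbk$, or a field of Hahn series.

Varieties are reduced and quasi-projective. A function on the $K$-points of a smooth variety is $k$-regulous if it is of class $\mathcal{C}^{k}$ and is regular on a Zariski dense open subset. Such functions were studied over $\mathbb{R}$ by Fichou--Huisman--Mangolte--Monnier~\cite{FHMM}. Koll\'ar--Nowak~\cite{KN} proved that continuous hereditarily rational functions extend from subvarieties over the real and $p$-adic fields. Nowak~\cite{Now,Now2} obtained that theorem, together with regulous versions of Cartan's Theorems~A and~B, over Henselian fields of equicharacteristic zero. He left open the extension problem for $k>0$, both on smooth subvarieties \cite[Remark~13.9]{Now} and on singular ones \cite[Remark~10.3]{Now}. Over $\mathbb{R}$, the smooth case was solved by Banecki, first for surfaces~\cite{Ban1} and then in all dimensions~\cite{Ban2}.

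We answer both questions. On smooth subvarieties the extension exists over every Henselian field (Corollary~\ref{ext-cor}). When $K$ is neither real closed nor separably closed, we prove more (Theorem~\ref{ext-th}). Once the polar locus is fixed, a single linear operator extends the $k$-regulous functions for all $k$ simultaneously, and it creates no new points of indeterminacy. On singular subvarieties the answer is negative, already for plane curves (Proposition~\ref{sing}).

In complex analysis, Cartan's theorems lead to the classification of vector bundles and to the extension of maps with values in manifolds, that is, to the Oka principle. We treat the same two problems here. Over $\mathbb{R}$ both meet topological obstructions: the M\"obius bundle is not trivial, and the circle is not a retract of the plane. Over $\mathbb{Q}_{p}$ or $\Bbbk((t))$ no obstruction of this kind remains. All regular and regulous vector bundles are trivial, and we determine the non-real fields for which this is so (Theorem~\ref{free} and Corollary~\ref{free-cor}). The $K$-points of a smooth retract rational variety form a regular retract of some $K^{n}$ (Theorem~\ref{retract}). Hence the extension property for maps into a smooth variety is equivalent to its retract rationality (Theorem~\ref{oka}).

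All the positive results come from making one generic choice which is good at every $K$-point at once. We do this in two ways. The first is to make the choice in a finite extension $K'$ of large degree and to descend by a $K$-linear map. It requires estimates for a regulous function at points which are not rational. The second, available when the valuation is discrete, is to let the choice depend regularly on the point.

\begin{remark}
We obtain the Oka principle only for discrete valuations, and we do not control the points of indeterminacy over real closed fields. Our methods also leave untouched the closedness theorem of~\cite{Now} for arbitrary definable sets in positive characteristic.
\end{remark}

The paper is arranged as follows. Section~2 fixes the terminology. Section~3 constructs generic projections, and Section~4 contains the estimates at non-rational points. The extension theorem is proved in Section~5, and the singular example is given in Section~6. Section~7 deals with vector bundles. Section~8 provides regular generic choices, which are used in Section~9 for the Oka principle.

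Several ideas have earlier sources. Projections which embed a given divisor near one point go back to Lindel~\cite{Lin} and Gabber (see~\cite{CHK}). The proof of Theorem~\ref{retract} is modelled on Banecki's proof~\cite{Ban3} that a smooth retract rational variety is a retract Zariski locally near each point. Polynomials without roots and of coprime degrees were used by Roquette~\cite{Roq} in principal ideal theorems for holomorphy rings. Proposition~\ref{Theta} implies that our rings have many units in the sense of McDonald--Waterhouse~\cite{MW}.

\section{Regular, Nash and regulous functions}
Throughout, $K$ is an infinite field which is not algebraically closed. There are then forms $G_{r}$ in any number $r$ of variables which vanish on $K^{r}$ only at the origin (cf.~\cite[Lemma~10.1]{Now}). Substituting generators into $G_{r}$, we see that every polynomial ideal contains an element with the same zeros in $K^{n}$ as the ideal.

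A map $X(K)\to Y(K)$ is \emph{regular} if it comes from a morphism defined on a Zariski neighbourhood of $X(K)$. The above observation has three standard consequences.
\begin{itemize}
\item The ring $R_{n}$ of regular functions on $K^{n}$ is the localization of $K[x_{1},\ldots,x_{n}]$ at the polynomials without zeros in $K^{n}$. Its maximal ideals correspond to the points of $K^{n}$.
\item Regular functions on the $K$-points of a closed subvariety of $\A^{n}$ extend to elements of $R_{n}$.
\item Every variety $X$ has an affine open subset containing $X(K)$. Thus we may always assume that $X$ is affine.
\end{itemize}

Now let $K$ be non-trivially valued. We write the valuation multiplicatively, extend it to $\Kb$, and use the maximum norm on $\Kb^{d}$. The letters $c,C,\ldots$ denote constants from $|K^{\times}|$, and $C$ may change from line to line. The symbols $O$ and $o$ refer to such constants. Balls
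$$ B=B(\zeta,r)=\{\zeta'\in\Kb^{d}:\ |\zeta'-\zeta|\le r\},\qquad r\in|\Kb^{\times}|, $$
are always taken over $\Kb$. For a polynomial $P=\sum p_{\beta}(z-\zeta)^{\beta}$ put
$$ \|P\|_{B}:=\max_{\beta}|p_{\beta}|\,r^{|\beta|}=\max_{B}|P|, $$
and write $\|P\|$ when $B=B(0,1)$.

\begin{lemma}\label{poly}
Consider polynomials $P$ of degree $\le D$ in $d$ variables.
\begin{enumerate}
\item There are points $b_{1},\ldots,b_{m}\in K^{d}\cap B(0,1)$ and a constant $C$ such that, for all $P$, $x\in K^{d}$ and $s\in K^{\times}$,
$$ \|P\|_{B(x,|s|)}\le C\max_{i}|P(x+sb_{i})|. $$
\item If $r\le r'$, then $\|P\|_{B(\zeta,r')}\le (r'/r)^{D}\|P\|_{B(\zeta,r)}$.
\item If $P$ has no zero in $B=B(\zeta,r)$, then $\|P-P(\zeta)\|_{B}<|P(\zeta)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Lagrange interpolation on a grid, and the second is clear. For the third, take $\zeta'\in B$ and write
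$$ P(\zeta+\lambda(\zeta'-\zeta))=P(\zeta)\prod_{i}(1-\lambda/\lambda_{i}). $$
All $|\lambda_{i}|>1$, and it remains to set $\lambda=1$.
\end{proof}

From here until the end of Section~6, $K$ is Henselian. Then \'etale morphisms induce local homeomorphisms on $K$-points (see \cite[Section~3.1]{GGMB}), and the same holds over every algebraic extension of $K$. Hence $U(K)$ is dense in $X(K)$ for every Zariski dense open subset $U$ of a smooth variety $X$.

A function $f$ on an open set $U\subset K^{d}$ is of \emph{class $\mathcal{C}^{k}$} if there are polynomials $T_{x}$, $x\in U$, of degree $\le k$ such that $T_{x}(x)=f(x)$ and, for every $b\in U$,
\begin{equation}\label{Ck}
 f(y)-T_{x}(y)=o(|y-x|^{k})\qquad\text{as } x,y\to b .
\end{equation}
This is Whitney's condition~\cite{Wh}. The definition by partial derivatives is treated in Remark~\ref{partial}. By Lemma~\ref{poly}(1), the $T_{x}$ are unique and their coefficients are locally bounded. So the notion is local, and it is preserved by algebraic operations. We use it also for functions with values in a finite extension $K'$.

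A \emph{Nash germ} at a rational point of a smooth variety over $K$ or $K'$ is an element of the henselization of the local ring. It defines a function on the nearby points, including those over $\Kb$. This function is locally Lipschitz and satisfies Taylor's formula of order $k$ with remainder $O(|y-x|^{k+1})$. Indeed, the ideal of the diagonal is locally generated by the differences of \'etale coordinates. Consequently, the class $\mathcal{C}^{k}$ is stable under composition with Nash maps and makes sense on smooth varieties. By faithful flatness, a rational function which is Nash at a point is regular there.

For a smooth variety $X$, let $\RR^{k}(X(K))$ be the ring of $k$-regulous functions, $k\in\mathbb{N}$. We identify such a function with the rational function it extends. A map into $Y(K)\subset K^{n}$ is $k$-regulous if its components are.

\begin{lemma}\label{nopole}
A regulous function has no pole along a prime divisor in which the $K$-points are Zariski dense.
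\end{lemma}

\begin{proof}
Otherwise $f=p/q$ near some $K$-point $a$ with $p(a)\neq0=q(a)$. But $p=fq$ holds at $a$ by continuity.
\end{proof}

\section{Generic projections over a finite extension}
If $\theta$ has degree at least $(D+1)^{N}$ over $K$, then the monomials of degree $\le D$ in
\begin{equation}\label{alpha}
 \alpha=(\theta,\theta^{D+1},\ldots,\theta^{(D+1)^{N-1}})
\end{equation}
are linearly independent over $K$. The next lemma is a quantitative form of this fact.

\begin{lemma}\label{generic}
Suppose that $K$ is neither real closed nor separably closed. Let $\Sigma\subset\Kb^{n}\times\Kb^{N}$ be a constructible set defined over $K$, none of whose fibres $\Sigma_{a}$, $a\in K^{n}$, is Zariski dense. Then there are a finite separable extension $K'$, a point $\alpha\in K'^{N}$ and a constant $c$ such that $B(\alpha,c)\cap\Sigma_{a}=\emptyset$ for all $a\in K^{n}$.
\end{lemma}

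\begin{proof}
Write $\Sigma$ as a Boolean combination of hypersurfaces $P_{j}(x,u)=0$ over $K$. For $a\in K^{n}$, let $P_{a}\in K[u]$ be the product of those $P_{j}(a,u)$ which are not identically zero. The set $\{P_{a}\ne0\}$ is either contained in $\Sigma_{a}$ or disjoint from it, and the first case is excluded. Thus $P_{a}$ vanishes on $\Sigma_{a}$. Its degree has a bound $D$ independent of $a$.

By the Artin--Schreier theorem, $K$ has separable extensions $K'=K(\theta)$ of arbitrarily large degree. Take $\alpha$ as in~\eqref{alpha}. The coordinates of $\xi\in K'$ in a basis are the traces $\Tr(\xi e_{i}^{*})$, where $(e_{i}^{*})$ is the dual basis. Since $K$ is Henselian, conjugate elements have the same value. Therefore
\begin{equation}\label{norms}
 |\xi| \text{ and the largest value of its coordinates agree up to constants.}
\end{equation}
Hence $|P_{a}(\alpha)|\ge c'\|P_{a}\|$ with $c'$ independent of $a$. On the other hand,
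$$ |P_{a}(\alpha')-P_{a}(\alpha)|\le C\|P_{a}\|\,|\alpha'-\alpha|\qquad\text{for } |\alpha'-\alpha|\le1. $$
So $P_{a}$ has no zero in $B(\alpha,c)$ if $c\le 1$ and $c<c'/C$.
\end{proof}

Let $X\subset\A^{n}$ be a smooth irreducible closed subvariety of dimension $d\ge1$ with $X(K)\neq\emptyset$. It is geometrically integral. Let $W$ be a proper closed subvariety of $X$. A linear map $\pi:\A^{n}\to\A^{d}$ will be called \emph{good at} a point $a\in K^{n}$ if its kernel contains no non-zero vector of any of the following three kinds:
\begin{itemize}
\item a direction at infinity of $X$;
\item a vector $w-a$ with $w\in W(\Kb)$;
\item a tangent vector to $X$ at $a$, in case $a\in X$.
\end{itemize}
Then $\pi|X$ is finite, the fibre through $a$ meets $W$ at most in $a$, and $\pi|X$ is \'etale at $a$ if $a\in X$. The forbidden directions form a set of dimension $\le d-1$, and each imposes $d$ conditions on $\pi$. So the maps which are not good at $a$ are not Zariski dense. In particular, for each $a$ some map defined over $K$ is good at $a$. This last fact does not involve the valuation.

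\begin{corollary}\label{proj}
If $K$ is neither real closed nor separably closed, then there are a linear map $\pi$ over a finite separable extension $K'$, good at every point of $K^{n}$, and a constant $c_{0}$ such that
\begin{equation}\label{angle}
 |\pi(w-a)|\ge c_{0}|w-a|\qquad\text{for all } a\in K^{n},\ w\in W(\Kb).
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{generic} to the sets $\Sigma_{a}$ of matrices which are not good at $a$, and let $c_{0}$ be the resulting constant. If~\eqref{angle} failed, we could alter one column of $\pi$ by less than $c_{0}$ so as to annihilate $w-a$.
\end{proof}

\begin{lemma}\label{trace}
Let $\pi$, defined over $K$ or $K'$, be good at $a\in X(K)$. Let $s$ be the Nash section of $\pi|X$ through $a$. For every regular function $f$ on the variety $X\setminus W$, the rational function $\Tr_{\pi}f$ on $\A^{d}$ is regular outside $\pi(W)$, and
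$$ \Tr_{\pi}f-f\circ s $$
is a Nash germ at $\pi(a)$.
\end{lemma}

\begin{proof}
The trace of an element integral over a normal domain lies in that domain. This gives the first assertion. Let $A$ be the ring of Nash germs at $\pi(a)$. After base change to $A$, the coordinate ring of $X$ becomes $A\times A'$, where the first factor corresponds to $s$. The spectrum of $A'$ does not meet $W$. So the second component of $f$ lies in $A'$, and its trace lies in $A$.
\end{proof}

\section{Regulous functions at non-rational points}
The polar hypersurface of a regulous function passes through each of its points of indeterminacy. So the function is unbounded on the nearby points over $\Kb$. We show that it nevertheless remains of class $\mathcal{C}^{k}$ at those points whose distance from the poles is at least a fixed multiple of their distance from $K^{d}$.

\begin{proposition}\label{cone}
Let $p,q\in K[z_{1},\ldots,z_{d}]$, $q\neq0$, and suppose that $g=p/q$ extends to a function of class $\mathcal{C}^{k}$ on an open set $U\subset K^{d}$. Let $K'/K$ be finite and separable, let $V\subset K^{n}$ be open, and consider Nash maps
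$$ \xi:V\to U,\qquad \phi:V\to K'^{d}. $$
Put $\delta(a):=|\phi(a)-\xi(a)|$. Assume that, for some constant $c\le1$, the polynomial $q$ has no zero in $B(\phi(a),c\,\delta(a))$ whenever $\delta(a)\ne0$. Then $g\circ\phi$ is of class $\mathcal{C}^{k}$ on $V$.
\end{proposition}

\begin{proof}
Let $T_{x}$ be the polynomials attached to $g$ by~\eqref{Ck}. If $\delta(a)\neq0$, let $S_{a}$ be the Taylor polynomial of order $k$ of $p/q$ at $\phi(a)$. If $\delta(a)=0$, put $S_{a}:=T_{\xi(a)}$. Near a point where $\delta\ne0$, the function $g\circ\phi$ is Nash. So fix $a_{0}$ with $\delta(a_{0})=0$. All estimates below are for $a,a'\to a_{0}$.

\smallskip
\emph{Step 1.} Write $x=\xi(a)$, $\zeta=\phi(a)$, $\delta=\delta(a)$, and suppose $\delta\ne0$. Put $B':=B(\zeta,c\delta)$. We claim that there is $\eta=o(\delta^{k})$ such that
\begin{equation}\label{est1}
 \|S_{a}-T_{x}\|_{B'}\le\eta
\end{equation}
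and
\begin{equation}\label{est2}
 |g(\zeta')-S_{a}(\zeta')|\le\eta\left(\frac{|\zeta'-\zeta|}{c\delta}\right)^{k+1}\qquad\text{for } \zeta'\in B'.
\end{equation}

By~\eqref{norms}, there is $r\in|K^{\times}|$ with $\delta\le r\le C\delta$. Put $B:=B(x,r)=B(\zeta,r)$ and $P:=p-qT_{x}$. At the $K$-points of $B$ we have $|P|\le o(r^{k})\,|q|$. The three parts of Lemma~\ref{poly} give
$$ \|P\|_{B}\le o(r^{k})\,\|q\|_{B},\qquad \|q\|_{B}\le C\|q\|_{B'}=C|q(\zeta)|. $$
Thus $\eta:=\|P\|_{B}/|q(\zeta)|$ is $o(\delta^{k})$. Write $q=q(\zeta)(1-u)$, where $u(\zeta)=0$ and $\|u\|_{B'}<1$. Then
$$ g-T_{x}=Q+\frac{Pu^{k+1}}{q},\qquad Q:=\frac{P\,(1+u+\cdots+u^{k})}{q(\zeta)}. $$
Here $\|Q\|_{B'}\le\eta$, and $S_{a}-T_{x}$ is the Taylor polynomial of order $k$ of $Q$ at $\zeta$. Since $|u(\zeta')|\le|\zeta'-\zeta|/(c\delta)$ on $B'$, both estimates follow.

\smallskip
\emph{Step 2.} Let $a'\ne a$, $h:=|a'-a|$, and define $x',\zeta',\delta'$ accordingly. We now allow $\delta=0$, and claim that
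\begin{equation}\label{est3}
 g(\zeta')-S_{a}(\zeta')=o(h^{k}).
\end{equation}
Let $C_{1}$ be a Lipschitz constant for $\xi$ and $\phi$. If $C_{1}h\le c\delta$, the claim follows from~\eqref{est2}. Otherwise the four points $x,x',\zeta,\zeta'$ lie in the ball $B'':=B(x,C_{1}h/c)$. Split the left-hand side of~\eqref{est3} as
$$ (g-T_{x'})(\zeta')+(T_{x'}-T_{x})(\zeta')+(T_{x}-S_{a})(\zeta'). $$
The first term is zero if $\delta'=0$, and is $o(h^{k})$ otherwise, by~\eqref{est1} at $a'$. By~\eqref{Ck}, the polynomial $T_{x'}-T_{x}$ is $o(h^{k})$ at the $K$-points of $B''$, and hence on all of $B''$ by Lemma~\ref{poly}(1). The third term is zero if $\delta=0$. Otherwise, by~\eqref{est1} and Lemma~\ref{poly}(2), its value is at most $\eta\,(Ch/\delta)^{k}=o(h^{k})$. This proves~\eqref{est3}.

\smallskip
By~\eqref{est1}, the coefficients of $S_{a}$ are bounded near $a_{0}$. So $S_{a}(\phi(a'))$ differs by $O(h^{k+1})$ from the value at $a'$ of the Taylor polynomial of $S_{a}\circ\phi$ at $a$. In view of~\eqref{est3}, these Taylor polynomials satisfy~\eqref{Ck} for $g\circ\phi$.
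\end{proof}

\section{Extending differentiable regulous functions}
We keep the assumptions on $W\subset X\subset\A^{n}$ made in Section~3.

\begin{theorem}\label{ext-th} (Extension theorem)
Let $K$ be a Henselian valued field which is neither real closed nor separably closed. There is a $K$-linear map
$$ E:\OO(X\setminus W)\longrightarrow K(x_{1},\ldots,x_{n}) $$
with the following properties.
\begin{enumerate}
\item $Ef$ is regular at every point of $K^{n}\setminus W(K)$, and $Ef|X=f$.
\item For every $k\in\mathbb{N}$, if $f$ is $k$-regulous on $X(K)$, then $Ef$ is $k$-regulous on $K^{n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\pi$ and $K'$ from Corollary~\ref{proj}, and put
$$ G:=(\Tr_{\pi}f)\circ\pi\in K'(x_{1},\ldots,x_{n}). $$
By Lemma~\ref{trace}, $G$ is regular at every point of $K^{n}\setminus W(K)$. Let $a_{0}\in X(K)$, let $s$ be the section of $\pi|X$ through $a_{0}$, and put $\rho:=s\circ\pi$. This is a local Nash retraction onto $X$, defined over $K'$. The same lemma shows that
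\begin{equation}\label{Grho}
 G-f\circ\rho\ \text{ is Nash at } a_{0}.
\end{equation}
In particular, $G|X-f$ is regular at every point of $X(K)$.

Choose a $K$-linear map $\tau:K'\to K$ with $\tau(1)=1$, and extend it $K(x)$-linearly to $K'(x)$. It preserves regularity at $K$-points and the class $\mathcal{C}^{k}$. Choose also a $K$-linear section $\Lambda$ of the restriction map from $R_{n}$ to the regular functions on $X(K)$. Then
$$ Ef:=\tau G-\Lambda\bigl((\tau G)|X-f\bigr) $$
satisfies (1). For (2), we must show that $G$ extends to a function of class $\mathcal{C}^{k}$ near each $a_{0}\in W(K)$.

Take a second linear map $\pi_{0}$, defined over $K$ and good at $a_{0}$, with section $s_{0}$ through $a_{0}$. Write
$$ g:=\Tr_{\pi_{0}}f=p/q $$
in lowest terms. By Lemma~\ref{trace}, $g$ is of class $\mathcal{C}^{k}$ near $\pi_{0}(a_{0})\in K^{d}$, and all zeros of $q$ lie in $\pi_{0}(W)$. Put
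$$ \xi:=\pi_{0},\qquad \phi:=\pi_{0}\circ\rho. $$
Then $\rho=s_{0}\circ\phi$. So $G-g\circ\phi$ is Nash at $a_{0}$, by~\eqref{Grho} and Lemma~\ref{trace}. It remains to verify the hypothesis of Proposition~\ref{cone} near $a_{0}$.

Let $a\in K^{n}$ be close to $a_{0}$, with $\delta(a)\ne0$. The vector $u:=\rho(a)-a$ lies in the kernel of $\pi$, and $\delta(a)=|\pi_{0}(u)|\le C|u|$. Suppose that $q(\zeta)=0$ and $|\zeta-\phi(a)|\le c\,\delta(a)$ with $c\le 1$. Then $\zeta=\pi_{0}(w)$ for some $w\in W(\Kb)$. The map $\pi_{0}|W$ is finite, and its fibre through $a_{0}$ is the reduced point $a_{0}$. It is therefore a closed immersion over a Zariski neighbourhood of $\pi_{0}(a_{0})$. Hence $w$ is close to $a_{0}$, and $w=s_{0}(\zeta)$. Since $s_{0}$ is Lipschitz,
$$ |w-\rho(a)|\le Cc\,|u|, $$
with $C$ independent of $a$ and $c$. If $c$ is small enough, we obtain $|w-a|=|u|$ and
$$ |\pi(w-a)|=|\pi(w-\rho(a))|<c_{0}|u|. $$
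This contradicts~\eqref{angle}, and the proof is complete.
\end{proof}

\begin{corollary}\label{ext-cor}
Let $K$ be any Henselian valued field and $X$ a smooth closed subvariety of $\A^{n}$. Then the restriction map
$$ \RR^{k}(K^{n})\longrightarrow\RR^{k}(X(K)) $$
is surjective for every $k\in\mathbb{N}$.
\end{corollary}

\begin{proof}
The components of $X$ are disjoint and can be separated by polynomials. So we may assume that $X$ is as in Section~3. Let $W$ be the polar locus of $f\in\RR^{k}(X(K))$. Two cases are not covered by the theorem.

Let $K$ be separably closed, and thus dense in $\Kb$. In the notation above, $|p|\le C|q|$ then holds at all $\Kb$-points near $\pi_{0}(a_{0})$. As $p$ and $q$ are coprime, $q(\pi_{0}(a_{0}))\ne0$. So $f$ is regular on $X(K)$, and it has a regular extension.

Let $K$ be real closed; for $K=\mathbb{R}$ with its usual topology, the result is Banecki's~\cite{Ban2}. Take $a\in X(K)$ and $\pi_{0}$ over $K$ good at $a$. Over some Zariski neighbourhood $U$ of $\pi_{0}(a)$, the map $\pi_{0}|W$ is a closed immersion and $\pi_{0}|X$ is \'etale along $W$. Each $K$-point of $U\cap\pi_{0}(W)$ thus comes from a $K$-point of $W$ at which $\pi_{0}$ is good. By Lemma~\ref{trace}, $g=\Tr_{\pi_{0}}f$ is $k$-regulous on $U(K)$, and $(g\circ\pi_{0})|X-f$ is regular at $a$. Hence $f$ has a $k$-regulous extension to a Zariski neighbourhood of $a$ in $K^{n}$.

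Cover $X(K)$ by finitely many such neighbourhoods $\{h_{i}\ne0\}$, with extensions $F_{i}$. The valuation topology is the order topology. So the \L{}ojasiewicz inequality \cite[Proposition~2.6.4]{BCR} and Leibniz's rule show that $h_{i}^{2m}F_{i}$, extended by zero, is $k$-regulous on $K^{n}$ for $m\gg0$ (cf.~\cite[Lemme~5.1]{FHMM}). If $H$ is the sum of the squares of equations of $X$, then
$$ \Bigl(\sum_{i} h_{i}^{2m}F_{i}\Bigr)\Big/\Bigl(H+\sum_{i} h_{i}^{2m}\Bigr) $$
extends $f$.
\end{proof}

\begin{remark}\label{partial}
In characteristic zero, one may instead define the class $\mathcal{C}^{k}$ by the existence and continuity of the partial derivatives of order $\le k$. Both results hold for this definition too. Over real closed fields the two definitions agree for regulous functions, by Taylor's formula. In the proof of Theorem~\ref{ext-th}, each $\partial^{\beta}(g\circ\phi)$ with $|\beta|\le k$ is a combination, with Nash coefficients, of the functions $(\partial^{\gamma}g)\circ\phi$, $|\gamma|\le k$. These are continuous by Proposition~\ref{cone} with $k=0$. So the rational functions $\partial^{\beta}Ef$ extend continuously to $K^{n}$.

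These extensions are the actual derivatives. Indeed, if $F$ and $\partial_{1}F$ are regulous, then by Lemma~\ref{nopole} they restrict to regulous functions on each hyperplane $x_{j}=\mathrm{const}$, $j\ne1$, and the restriction commutes with $\partial_{1}$. Repeating this, we reach any line parallel to the first axis, where both functions are regular.
\end{remark}

\section{Singular subvarieties}
For $k=0$, the extension theorem of \cite{KN,Now} holds on singular subvarieties too. Recall that a continuous function is hereditarily rational if it is generically regular on every irreducible subvariety. The differentiable analogue of that theorem is false, even if derivatives may be lost.

\begin{proposition}\label{sing}
Let $K$ be Henselian of characteristic $\neq2$, let $\gamma\in K$ be a non-square, and let $k\ge1$. On the plane curve
$$ Z:\quad (y^{2}-x^{2k+3})(y^{2}-\gamma x^{2k+3})=0 $$
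there is a hereditarily rational function which extends to a function of class $\mathcal{C}^{k}$ on $K^{2}$, but not to a $1$-regulous one.
\end{proposition}

\begin{proof}
Put $\Phi(x):=x^{k+1}$ if $\gamma x$ is a square, and $\Phi(x):=0$ otherwise. Let $T_{x}$ be the Taylor polynomial of order $k$ of the formula valid at $x$. If $|x'-x|<|4x|$, then $x'/x$ is a square by Hensel's lemma. If not, both $x$ and $x'$ are $O(|x'-x|)$. In either case
$$ \Phi(x')-T_{x}(x')=O(|x'-x|^{k+1}), $$
so $\Phi$ is of class $\mathcal{C}^{k}$. The function $f(x,y):=\Phi(x)$ on $Z(K)$ equals $0$ on the first component and $x^{k+1}$ on the second. It is thus hereditarily rational.

Suppose that $F$ is a $1$-regulous extension of $f$. Then $F$ is Lipschitz near the origin, and $u(x):=F(x,0)$ is regular by Lemma~\ref{nopole}. Comparison with the points $(s^{2},s^{2k+3})$ and $(\gamma s^{2},\gamma^{k+2}s^{2k+3})$ of $Z$ gives
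$$ u(s^{2})=O(|s|^{2k+3}),\qquad u(\gamma s^{2})=(\gamma s^{2})^{k+1}+O(|s|^{2k+3}) $$
as $s\to0$. By the first relation, $u$ vanishes at $0$ to order at least $k+2$. By the second, the order is $k+1$, a contradiction.
\end{proof}

\section{Regulous vector bundles}
Consider the following condition on a field $K$:

\smallskip
$(*)$ \emph{For every prime $\ell$, there are irreducible polynomials over $K$ of arbitrarily large degree prime to $\ell$.}

\smallskip\noindent
It holds for every field with a discrete valuation, as the polynomials $z^{m}-t$, with $t$ a uniformizer, show.

\begin{theorem}\label{free}
Let $K$ satisfy $(*)$. Let $A$ be a $K$-algebra of $K$-valued functions on a set $V$ in which every nowhere vanishing function is invertible. Then every finitely generated projective $A$-module of constant rank is free.
\end{theorem}

\begin{proof}
Let the module $P$ be the image of an idempotent $n\times n$ matrix $e$ over $A$, of rank $r$ at every point. For each $x\in V$,
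$$ \det\bigl(M\,e(x)\,M'\bigr) $$
is a non-zero polynomial over $K$, of degree $2r$, in the entries of an $r\times n$ matrix $M$ and an $n\times r$ matrix $M'$. Let $K'=K(\theta)$ have sufficiently large degree $m$. By~\eqref{alpha}, we can choose $M,M'$ over $K'$ so that this determinant vanishes nowhere on $V$. Its norm is then a unit of $A$, so it is itself a unit of $A\otimes_{K}K'$. The idempotent
$$ eM'(MeM')^{-1}Me $$
has free image of rank $r$, and it equals $e$ at every point. Hence $P\otimes_{K}K'$ is free. Restricting scalars, we get $P^{m}\cong A^{rm}$. By $(*)$, the admissible degrees $m$ have greatest common divisor $1$. Therefore $[P]=[A^{r}]$ in $K_{0}(A)$, that is, $P$ is stably free.

Next, by $(*)$, there are monic polynomials without roots in $K$ of two consecutive degrees. Let $Q$ and $Q'$ be their homogenizations, with $\deg Q'=\deg Q+1$. Then
$$ Q'(a,b)=a\,Q(a,b)+b\,S(a,b) $$
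for a form $S$. If $a,b\in A$ generate the unit ideal, then $Q(a,b)$ and $Q'(a,b)$ are units. So
$$ a+b\,\frac{S(a,b)}{Q(a,b)} $$
is a unit. This says that $A$ has stable rank one. Over such a ring every unimodular row is the first row of an invertible matrix (Bass~\cite{Bass}), and thus stably free modules are free.
\end{proof}

The theorem applies to the rings of regular and of $k$-regulous functions. In the setting of~\cite[Section~13]{Now}, Cartan's Theorem~A identifies vector bundles on an affine $k$-regulous variety with projective modules. Under $(*)$, all such bundles of constant rank are therefore trivial, whether or not the variety is smooth.

\begin{corollary}\label{free-cor}
Let $K$ be a Henselian valued field, neither formally real nor algebraically closed, and let $k\in\mathbb{N}$. The following are equivalent:
\begin{enumerate}
\item no prime divides the degrees of all proper finite extensions of $K$;
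\item for every smooth variety $X$, all finitely generated projective $\RR^{k}(X(K))$-modules of constant rank are free;
\item the ring $\RR^{k}(\PP^{1}(K))$ has trivial Picard group.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $(*)$ fails at a prime $\ell$. Then $K$ is perfect or of characteristic $\ell$, and an $\ell$-Sylow subgroup of its absolute Galois group is open. The other Sylow subgroups are finite, hence trivial by the Artin--Schreier theorem. So all finite extensions have $\ell$-power degree. Thus (1) implies $(*)$, and hence (2). Clearly (2) implies (3).

By Lemma~\ref{nopole}, $\RR^{k}(\PP^{1}(K))$ is the Dedekind ring of regular functions on $\PP^{1}(K)$. Under (3), the ideal of a $K$-point is principal. That point is then linearly equivalent to a divisor supported at closed points of degree $>1$. Taking degrees gives (1).
\end{proof}

\section{Regular sections of open sets}
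From now on, $K$ is a field with a discrete valuation $v:K^{\times}\to\mathbb{Z}$, and $v(t)=1$. It need not be Henselian unless this is stated. Let $\mathcal{P}$ be the space of polynomials over $K$ of degree $\le D$ in $N$ variables, and $\PP(\mathcal{P})$ the set of $K$-points of the associated projective space.

\begin{proposition}\label{Theta}
There is a regular map $\Theta:\PP(\mathcal{P})\to K^{N}$ such that $P(\Theta(P))\ne0$ for every non-zero $P\in\mathcal{P}$.
\end{proposition}

\begin{proof}
Take the points $b_{1},\ldots,b_{m}$ from Lemma~\ref{poly}(1), and an integer $\nu\ge1$ such that
$$ \max_{i}|P(b_{i})|>|t|^{\nu}\|P\|\qquad\text{for all } P\neq0. $$
Put
$$ w_{i}:=\bigl(t^{i}P(b_{i})^{m}\bigr)^{\nu},\qquad \Theta(P):=\frac{w_{1}b_{1}+\cdots+w_{m}b_{m}}{w_{1}+\cdots+w_{m}}. $$
The finite valuations $v(w_{i})=\nu\,(i+m\,v(P(b_{i})))$ are distinct multiples of $\nu$. Let $v(w_{j})$ be the smallest. Then the denominator does not vanish, $|P(b_{j})|$ is the largest of the $|P(b_{i})|$, and $|\Theta(P)-b_{j}|\le|t|^{\nu}$. Hence
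$$ |P(\Theta(P))-P(b_{j})|\le|t|^{\nu}\|P\|<|P(b_{j})|, $$
which proves the assertion.
\end{proof}

\begin{corollary}\label{section}
Let $\Omega\subset\A^{n}\times\A^{N}$ be a Zariski open set which meets $\{a\}\times\A^{N}$ for every $a\in K^{n}$. Then $\Omega$ contains the graph of a regular map $K^{n}\to K^{N}$.
\end{corollary}

\begin{proof}
Take a polynomial $F(x,u)$ whose zeros in $K^{n}\times K^{N}$ are exactly the $K$-points outside $\Omega$. No $F(a,\cdot)$ is identically zero, so $a\mapsto\Theta(F(a,\cdot))$ is the required map.
\end{proof}

\section{Oka principle}
Following Saltman~\cite{Sal}, an irreducible variety $Y$ is called \emph{retract rational} if the inclusion of some dense open subset into $Y$ factors through an open subset of an affine space. Rational and stably rational varieties are examples.

\begin{theorem}\label{retract} (Retraction theorem)
Let $K$ be a field with a discrete valuation, and $Y\subset\A^{n}$ a smooth, retract rational, closed subvariety. Then there is a regular retraction $K^{n}\to Y(K)$.
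\end{theorem}

\begin{proof}
We may assume that $d:=\dim Y\ge1$. Put $R:=R_{n}$, and let $I\subset R$ be the ideal generated by the equations of $Y$. Extending the first map of the factorization to $\A^{n}$, we obtain a rational retraction
$$ r_{0}(x)=x+\frac{\psi(x)}{h(x)} $$
onto $Y$. Here $h$ is a polynomial which does not vanish identically on $Y$, and $\psi$ is a tuple of polynomials vanishing on $Y$. In particular, $Y(K)$ is Zariski dense in $Y$, and $I$ is prime. It suffices to find $\sigma\in R^{n}$ with
\begin{equation}\label{goal}
 \sigma\equiv x \bmod I,\qquad \psi(\sigma)\equiv0 \bmod h(\sigma).
\end{equation}
Indeed, $r_{0}\circ\sigma$ then lies in $R^{n}$ and satisfies the equations of $Y$. It is congruent to $x$ modulo $I$, because $h(\sigma)\notin I$.

\smallskip
\emph{Step 1: a variable projection.} Put $W:=Y\cap\{h=0\}$. Let $\Omega_{0}$ be the open set of pairs $(a,M)$, where $a\in\A^{n}$ and $M$ is a $d\times n$ matrix whose kernel contains no direction at infinity of $Y$. The scheme
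$$ \mathcal{Y}:=\{(a,M,y)\in\Omega_{0}\times Y:\ My=Ma\} $$
is projective and affine over $\Omega_{0}$, hence finite. Let $\mathcal{W}\subset\mathcal{Y}$ be the closed subscheme defined by $h(y)^{2}=0$. Let $\Omega\subset\Omega_{0}$ consist of the pairs $(a,M)$ such that
\begin{enumerate}
\item[(a)] the geometric fibre of $\mathcal{W}$ has length $\le1$;
\item[(b)] $M|Y$ is \'etale at the points of this fibre, and also at $a$ if $a\in Y$;
\item[(c)] if $a\in Y$, this fibre has no point other than $a$.
\end{enumerate}
Conditions (a) and (b) are open, since $\mathcal{W}$ is finite. Over the locus where $a\in Y$ and (b) holds, the section $y=a$ is open in $\mathcal{Y}$. The part of $\mathcal{W}$ outside this section has closed image, so $\Omega$ is open.

If $M$ is good at $a\in K^{n}$ for $W\subset Y$, in the sense of Section~3, then $(a,M)\in\Omega$. Corollary~\ref{section} thus yields a matrix $M(x)$ over $R$ whose graph lies in $\Omega$. We pull back $\mathcal{Y}$ and $\mathcal{W}$ to $\Spec R$ along this graph, keeping the notation. By (a) and Nakayama's lemma,
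$$ \mathcal{W}=\Spec R/J $$
for an ideal $J$. The coordinates $y$ give a point $\sigma_{0}\in Y(R/J)$. Denote by $V(J)$ the zero set of $J$ in $K^{n}$. By (c),
\begin{equation}\label{VJ}
 V(J)\cap Y(K)=W(K),
\end{equation}
and in particular $J\ne0$.

\smallskip
\emph{Step 2: congruences.} Over $R/(I+J)$, both $x$ and $\sigma_{0}$ are sections of $\mathcal{Y}$. By (b) and (c), they agree at every closed point, and $\mathcal{Y}$ is \'etale there. So they are equal. Hence there is $\sigma_{1}\in R^{n}$ with
$$ \sigma_{1}\equiv x\bmod I,\qquad \sigma_{1}\equiv\sigma_{0}\bmod J. $$

We claim that every $\sigma\in R^{n}$ congruent to $\sigma_{0}$ modulo $J$ satisfies
\begin{equation}\label{Jloc}
 \psi(\sigma)\equiv0\bmod J,\qquad J\OO_{a}=h(\sigma)^{2}\OO_{a}\quad\text{for all } a\in V(J).
\end{equation}
The congruence holds because $\sigma_{0}$ is a point of $Y$. For the equality, pass to the completion $\widehat{\OO}_{a}$. The fibre of $\mathcal{W}$ over $a$ is one rational point, at which $\mathcal{Y}$ is \'etale. The connected component of $\mathcal{Y}$ through this point is therefore a section $\widehat{\sigma}\in Y(\widehat{\OO}_{a})$, and it contains $\mathcal{W}$. Thus
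$$ J\widehat{\OO}_{a}=h(\widehat{\sigma})^{2}\widehat{\OO}_{a},\qquad \sigma\equiv\widehat{\sigma}\bmod h(\widehat{\sigma})^{2}. $$
As $h(\widehat{\sigma})$ lies in the maximal ideal, $h(\sigma)$ is a unit multiple of it. The claim follows by faithful flatness.

\smallskip
\emph{Step 3: the remaining zeros.} Choose $e\in I\cap J$ whose zero set in $K^{n}$ is $Y(K)\cup V(J)$, and consider the polynomial
$$ H(u):=h(\sigma_{1}+eu)\in R[u_{1},\ldots,u_{n}]. $$
Its specialization at a point $a\notin V(J)$ is not identically zero. This is clear if $e(a)\ne0$. If $a\in Y(K)$, the constant term is $h(a)$, which is non-zero by~\eqref{VJ}. At a point $a\in V(J)$, the constant term $h(\sigma_{1})$ is a non-zero element of $\OO_{a}$, and it divides all other coefficients by~\eqref{Jloc}. Therefore the coefficients of $H$ define a regular map
$$ [H]:K^{n}\to\PP(\mathcal{P}). $$
With $\Theta$ from Proposition~\ref{Theta}, put
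$$ \sigma:=\sigma_{1}+e\cdot(\Theta\circ[H]). $$
Then $\sigma\equiv x$ modulo $I$, and $h(\sigma)$ has no zero in $K^{n}\setminus V(J)$. At the points of $V(J)$, the function $h(\sigma)$ divides $\psi(\sigma)$ by~\eqref{Jloc}. Since all maximal ideals of $R$ come from points of $K^{n}$, this gives~\eqref{goal}.
\end{proof}

The theorem applies, for instance, to number fields and function fields. Over Henselian fields it combines with Theorem~\ref{ext-th} as follows.

\begin{theorem}\label{oka} (Oka principle)
Let $K$ be a Henselian discretely valued field, $Y$ a smooth irreducible variety with $Y(K)\ne\emptyset$, and $k\in\mathbb{N}$. The following are equivalent:
\begin{enumerate}
\item $Y$ is retract rational;
\item for every variety $X$ and closed subvariety $Z$, each regular map $Z(K)\to Y(K)$ extends to a regular map $X(K)\to Y(K)$;
\item for every smooth variety $X$ and smooth closed subvariety $Z$, each $k$-regulous map $Z(K)\to Y(K)$ extends to a $k$-regulous map $X(K)\to Y(K)$.
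\end{enumerate}
The extension in {\rm(3)} can then be chosen regular at all points of $X(K)\setminus Z(K)$, and at all points where the given map is regular.
\end{theorem}

\begin{proof}
We may assume that $X$ is affine and that $Y$ is closed in $\A^{n}$. Suppose (1). Extend the $n$ components of the given map to the affine space containing $X$. In case (2) this is done as in Section~2. In case (3) apply Theorem~\ref{ext-th} on each component of $Z$, with $W$ the polar locus. Restricting to $X(K)$ and composing with the retraction of Theorem~\ref{retract}, we obtain (2), (3) and the last assertion.

Conversely, the function field of $Y$ is separably generated. So a dense open subset $Z$ of $Y$ is isomorphic to a closed hypersurface in an open subset $X$ of an affine space. As $K$ is Henselian, $Z(K)$ is Zariski dense in $Z$. Under (2) or (3), the inclusion $Z(K)\to Y(K)$ has a regulous extension to $X(K)$. By Lemma~\ref{nopole}, this extension is regular at the generic point of $Z$. So the inclusion of a dense open subset of $Z$ into $Y$ factors through an open subset of $X$, which is (1).
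\end{proof}

\begin{corollary}
Let $K$ be a Henselian discretely valued field of equicharacteristic zero, and $Y$ a smooth retract rational variety. Let $Z$ be any closed subvariety of a smooth variety $X$. Then every continuous hereditarily rational map $Z(K)\to Y(K)$ extends to a regulous map $X(K)\to Y(K)$.
\end{corollary}

\begin{proof}
Extend the components by \cite[Theorem~10.2]{Now}, and compose with the retraction.
\end{proof}

\begin{remark}
Theorem~\ref{retract} needs some hypothesis on $K$. The ring $R_{n}$ is factorial, so a regular retraction onto $\PP^{1}(K)$ forces condition (3), and hence condition (1), of Corollary~\ref{free-cor}. That condition fails, for example, for the Hahn field with residue field $\mathbb{C}$ and value group $\mathbb{Z}_{(\ell)}$.

\smallskip
\textbf{Open problem.} Does Theorem~\ref{retract} hold over every Henselian field satisfying~$(*)$?
\end{remark}

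\begin{thebibliography}{99}

\bibitem{Ban1} J.~Banecki, \emph{Extensions of $k$-regulous functions from two-dimensional varieties}, arXiv:2303.02481.

\bibitem{Ban2} J.~Banecki, \emph{Extension of $k$-regulous functions from varieties of arbitrary dimension}, arXiv:2412.14412.

\bibitem{Ban3} J.~Banecki, \emph{Retract rational varieties are uniformly retract rational}, preprint, 2024.

\bibitem{Bass} H.~Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. \textbf{16} (1997), 31--94.

\bibitem{FHMM} G.~Fichou, J.~Huisman, F.~Mangolte, J.-P.~Monnier, \emph{Fonctions r\'egulues}, J. Reine Angew. Math. \textbf{718} (2016), 103--151.

\bibitem{GGMB} O.~Gabber, P.~Gille, L.~Moret-Bailly, \emph{Fibr\'es principaux sur les corps valu\'es hens\'eliens}, Algebraic Geometry \textbf{1} (2014), 573--612.

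\bibitem{KN} J.~Koll\'ar, K.~Nowak, \emph{Continuous rational functions on real and $p$-adic varieties}, Math. Z. \textbf{279} (2015), 85--97.

\bibitem{Lin} H.~Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981), 319--323.

\bibitem{MW} B.~R.~McDonald, W.~C.~Waterhouse, \emph{Projective modules over rings with many units}, Proc. Amer. Math. Soc. \textbf{83} (1981), 455--458.

\bibitem{Now} K.~J.~Nowak, \emph{Some results of algebraic geometry over Henselian rank one valued fields}, Selecta Math. \textbf{23} (2017), 455--495; arXiv:1410.3280.

\bibitem{Now2} K.~J.~Nowak, \emph{A closedness theorem and applications in geometry of rational points over Henselian valued fields}, arXiv:1706.01774.

\bibitem{Roq} P.~Roquette, \emph{Principal ideal theorems for holomorphy rings in fields}, J. Reine Angew. Math. \textbf{262/263} (1973), 361--374.

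\bibitem{Sal} D.~J.~Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.

\bibitem{Wh} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
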